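# The obstacle problem for scalar conservation laws: uniqueness, strong convergence and the sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A constraint $q\le o(x)$ can be imposed on a conservation law, without loss of mass, by multiplying the flux by a regularized Heaviside function of $o-q$. We prove that the whole regularized family converges in $C([0,T];L^1)$ to a unique entropy solution, independent of the regularization. This holds in every dimension, for nonlinear fluxes, Lipschitz obstacles and all integrable data below the obstacle. For one-dimensional linear transport we give a formula for the limit and prove the sharp $L^1$ rate $\varepsilon\log(1/\varepsilon)$ for BV data and piecewise monotone obstacles. We also prove uniqueness and full convergence for the nonlocal model.

## 1. Introduction and results

We study
$$\partial_tq+\operatorname{div}\big(V(o(x)-q)\,F(t,x,q)\big)=0,\qquad q(0)=q_0, \tag{1}$$
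on $\Pi=(0,T)\times\mathbb R^d$, as $V$ tends to the Heaviside function.

### Previous results

* Amorim, Keimer, Pflug and Rodestock [1] treat $d=1$, $F=q$. They assume $o\in W^{6,\infty}$, and $q_0\in BV$ one-sided Lipschitz and uniformly below $o$. Along a subsequence, the densities converge strongly and the velocities weakly-$*$. They identify the limit velocity assuming piecewise smoothness. They name uniqueness and independence of $V$ as the main open problem.
* The same authors [2] obtain subsequential convergence for nonlocal velocities in one dimension.
* Masson, Perthame and Santambrogio [3] treat the flux $q(1-q^k)A(x)$, $k\to\infty$, in any dimension, so $o\equiv1$. For BV data and $A\in W^{2,\infty}$ with $DA+DA^{\mathsf T}\le0$, they prove subsequential convergence, strong for the density and weak-$*$ for the pressure $q^k$. They also derive entropy inequalities for the limit.
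* Fluxes discontinuous in the unknown have an entropy theory when they are independent of $x$ [4, 5, 6] or of composite form $G(\theta(x,q))$ [7]. Here both the position and the height of the jump depend on $x$.

### Setting

We assume the following throughout.

* **(H1)** $o\in W^{1,\infty}(\mathbb R^d)$ and $o_*:=\inf o>0$. Put $o^*=\sup o$.
* **(H2)** $F$ is measurable in $t$, $C^1$ in $q$, and $F(t,x,0)=0$. For $q$ in bounded sets, $\partial_qF$ is bounded and Lipschitz in $(x,q)$, uniformly in $t$.
* **(H3)** $0\le q_0\le o$ and $M:=\int q_0<\infty$.

Write $F[k]=F(t,x,k(t,x))$ and $B=F[o]$.

A *brake* is a nondecreasing $V\in W^{2,\infty}([0,\infty))$ with $V(0)=0$ and $V\le1$, extended arbitrarily to $W^{2,\infty}(\mathbb R)$. A sequence of brakes is *stiff* if $V_n(s)\to1$ for every $s>0$. Each brake gives a unique Kruzhkov solution $q_V$ of (1), with $0\le q_V\le o$ (Section 2).

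**Definition.** An *entropy solution of the obstacle problem* is a pair $(q,v)$ with $q\in C([0,T];L^1)$, $q(0)=q_0$, $0\le q\le o$, $0\le v\le1$ and $v=1$ on $\{q<o\}$, such that in $\mathcal D'(\Pi)$
$$\partial_tq+\operatorname{div}(vF[q])=0 \tag{2}$$
and, for every constant $k\ge0$,
$$\partial_t(o-k-q)^++\operatorname{div}\big(1_{q<o-k}(F[o-k]-F[q])\big)\le1_{q<o-k}\operatorname{div}F[o-k]. \tag{3}$$

A condition beyond (2) is needed. For $o\equiv1$, $F=q$ and any $c\in[0,1]$, the block $1_{[0,1]}(x-ct)$ solves (2) with $v=c$ on the block.

### New results

**Theorem 1.**

(a) An entropy solution exists, and its density $q$ is unique. Mass is conserved, and any two solutions satisfy
$$\|(q-\tilde q)^+(t)\|_1\le\|(q_0-\tilde q_0)^+\|_1.$$

(b) For every stiff sequence, $q_n:=q_{V_n}\to q$ in $C([0,T];L^1(\mathbb R^d))$.

(c) Suppose that for a.e. $t$ there is a Lipschitz function $\psi$ with $B(t,\cdot)\cdot\nabla\psi>0$ a.e. on $\{B(t,\cdot)\ne0\}$. This always holds if $d=1$ or if $B$ is a gradient. Then $v$ is unique on $G=\Pi\setminus\{q=o,\ B=0\}$, and $V_n(o-q_n)\to v$ strongly in $L^1$ on bounded subsets of $G$.

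(d) If $d=1$ and $B>0$, then almost everywhere
$$v(t,x)=\frac{B(t,r(t,x))}{B(t,x)},\qquad r(t,x)=\max\Big\{b\ge x:\int_x^b(o-q(t))=0\Big\}.$$

Some hypothesis is needed for uniqueness of $v$. For a saturated disc in a rigid rotation, with $o\equiv1$, every radial $v$ on the disc is admissible.

Next take the setting of [1]: $d=1$ and $F=q$. Let $Q_0,Q,Q_V$ be the primitives from $-\infty$ of $q_0,q,q_V$. Write $q_\varepsilon,Q_\varepsilon$ for the brake $V_\varepsilon=V_1(\cdot/\varepsilon)$, where $V_1$ is a brake with $V_1(\infty)=1$ and, for positive constants $c_i,\kappa_i$,
$$c_1e^{-\kappa_1s}\le V_1'(s)\le c_2e^{-\kappa_2s}. \tag{4}$$
Every regularization allowed in [1, Assumption 1] satisfies (4), since there $V_1''/V_1'$ lies between two negative constants. Put $\lambda_\varepsilon=\varepsilon\log(1/\varepsilon)$, with $\varepsilon$ small.

**Theorem 2.** Let $d=1$ and $F=q$.

(a) The limit is given by
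$$Q(t,x)=\max_{b\ge x,\ \ b-t\le y\le z\le b}\Big\{Q_0(y)-\int_x^bo-(t+y-b)\,o(z)\Big\}. \tag{5}$$
For every brake and $0<\delta<o_*$,
$$0\le Q_V-Q\le M\delta/o_*+o^*t\,(1-V(\delta)). \tag{6}$$
In particular, $\|Q_\varepsilon-Q\|_\infty\le C\lambda_\varepsilon$.

(b) Let $q_0\in BV$. If $o$ has finitely many intervals of monotonicity in each bounded interval (for example, if $o$ is real analytic), then
$$\sup_{t\le T}\|q_\varepsilon(t)-q(t)\|_1\le C\lambda_\varepsilon.$$
For any $o\in W^{k,\infty}_{\rm loc}$, $k\ge2$, the bound $C\lambda_\varepsilon^{1-1/k}$ holds.

(c) Suppose $o(z)=o_*$ and $q_0>o_*$ on a subset of $(z-T,z)$ of positive measure. Then for some $t<T$ and $c>0$,
$$\|q_\varepsilon(t)-q(t)\|_1\ge Q_\varepsilon(t,z)-Q(t,z)\ge c\lambda_\varepsilon.$$

Thus the rate $\lambda_\varepsilon$ is sharp. All data considered in [1] have $L^1$ error $O(\lambda_\varepsilon^{5/6})$. We do not claim that the exponent $1-1/k$ is optimal.

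Finally, let $d=1$, $\gamma\in L^1\cap BV(\mathbb R)$, $\mathcal U\in C^2(\mathbb R)$ and $A_q=\mathcal U(\gamma*q)$. This includes the model of [2]. A *nonlocal solution*, of (1) or of the obstacle problem, is a solution $q$ for the flux $F(t,x,r)=rA_q(t,x)$.

**Theorem 3.** The density of a nonlocal entropy solution of the obstacle problem is unique. If $q_n$ are nonlocal solutions of (1) for a stiff sequence, then the whole sequence converges in $C([0,T];L^1)$ to such a solution. The conclusions of Theorem 1(c) and, if $\mathcal U>0$, of Theorem 1(d) hold.

**Methods.** We use doubling of variables [8], measure-valued solutions in process form [9, 10], and parametrization of the flux graph [4, 5, 6]. No BV or one-sided Lipschitz estimate on the solutions is needed. Formula (5) is a least-cost formula in the spirit of Daganzo [11]. Interpolating (6) with a BV bound would give only $\lambda_\varepsilon^{1/2}$ in $L^1$. The sharp rate comes from classifying the maximizers in (5).

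## 2. Comparison and compactness

Let $I$ be a compact interval. Call $(\beta,\Phi)$ *regular* if $\beta:I\to\mathbb R$ is Lipschitz and nondecreasing, and $\Phi:\Pi\times I\to\mathbb R^d$ is measurable, continuous in $(x,u)$, and satisfies
$$\Phi,\ \nabla_x\Phi,\ \partial_u\Phi,\ \nabla_x\partial_u\Phi\in L^\infty.$$
For a.e. $(t,x)$, the map $\Phi(t,\cdot,k)$ is then differentiable at $x$, uniformly in $k$, with gradient Lipschitz in $k$. This follows from Rademacher's theorem for rational $k$ and the bound on the mixed derivative. Put $g(t,x,k)=\operatorname{div}_x\Phi(t,x,k)$.

A *process* is a measurable map $u:\Pi\times(0,1)\to I$. Brackets $\langle\cdot\rangle$ denote integration in the last variable, with independent variables for different processes. Let $\operatorname{sgn}^+r=1_{r>0}$ and $\operatorname{sgn}^-r=-1_{r<0}$. For $k\in I$ consider
$$\begin{aligned}&\partial_t\langle(\beta(u)-\beta(k))^\pm\rangle+\operatorname{div}\langle\operatorname{sgn}^\pm(u-k)(\Phi(u)-\Phi(k))\rangle\\&\qquad\le\langle\operatorname{sgn}^\pm(u-k)\rangle(S-g(k))+e.\end{aligned}\tag{E$^\pm$}$$
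Here $S,e\in L^\infty(\Pi)$ are zero unless mentioned. The process *has datum* $\beta_0:\mathbb R^d\to\beta(I)$ if the inequalities hold up to $t=0$ with initial values $(\beta_0-\beta(k))^\pm$.

Letting $k'\downarrow k$ in (E$^+$) and $k'\uparrow k$ in (E$^-$) shows that it suffices to check a dense set of levels. Call $k$ *good* if $\{u=k\}$ is null. All but countably many levels are good. Given the weak equation, (E$^+$) and (E$^-$) are equivalent at good levels. For ordinary functions and $\beta=\mathrm{id}$, the two families are equivalent to Kruzhkov's conditions.

**Lemma 4.** Let $u$ satisfy all (E$^+$) with $S,e$, and let $\tilde u$ satisfy all (E$^-$) with $\tilde S,\tilde e$. Then
$$\begin{aligned}&\partial_t\langle(\beta(u)-\beta(\tilde u))^+\rangle+\operatorname{div}\langle1_{u>\tilde u}(\Phi(u)-\Phi(\tilde u))\rangle\\&\qquad\le\langle1_{u>\tilde u}(S-\tilde S)+1_{u=\tilde u}(S-\tilde S)^+\rangle+e+\tilde e.\end{aligned}\tag{7}$$
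Suppose also that both processes satisfy both families with $S=\tilde S=0$ and data $\beta_0,\tilde\beta_0$, and that $\langle|\Phi(u)|\rangle$, $\langle|\Phi(\tilde u)|\rangle$, $e$, $\tilde e$ belong to $L^1(\Pi)$. Then for a.e. $t$
$$\int\langle(\beta(u)-\beta(\tilde u))^+\rangle(t)\le\int(\beta_0-\tilde\beta_0)^++\int_0^t\!\!\int(e+\tilde e). \tag{8}$$

*Proof.* Put $K(t,x,a,c)=1_{a>c}(\Phi(t,x,a)-\Phi(t,x,c))$. Evaluate $u,S,e$ at $(t,x)$ and $\tilde u,\tilde S,\tilde e$ at $(s,y)$. Take $k=\tilde u$ in (E$^+$) and $k=u$ in (E$^-$). Test with $\varphi(t,x)\rho_\tau(t-s)\rho_\sigma(x-y)$, where $\varphi\ge0$ and the $\rho$'s are mollifiers. Integrating and adding gives
$$\begin{aligned}0\le{}&\int\langle(\beta(u)-\beta(\tilde u))^+\varphi_t+K(t,x,u,\tilde u)\cdot\nabla\varphi\rangle\rho_\tau\rho_\sigma\\&+\int\varphi\rho_\tau\langle K(t,x,u,\tilde u)-K(s,y,u,\tilde u)\rangle\cdot\nabla\rho_\sigma\\&+\int\varphi\rho_\tau\rho_\sigma\langle1_{u>\tilde u}(g(s,y,u)-g(t,x,\tilde u)+S-\tilde S)+e+\tilde e\rangle.\end{aligned}$$
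Let $\tau\to0$ and then $\sigma\to0$. The functions $K$ and $\nabla_xK$ are Lipschitz in $(a,c)$. Translations are continuous in $L^1_{\rm loc}$, also for $C(I)$-valued functions. So the first line converges to the weak form of the left side of (7).

In the second line put $y=x-\sigma\xi$. The difference quotients of $K$ converge boundedly to $(\nabla_xK)\xi$, for a.e. $(t,x)$ uniformly in $(a,c)$. Since $\int\xi_i\partial_j\rho=-\delta_{ij}$, the limit is
$$-\int\varphi\langle1_{u>\tilde u}(g(u)-g(\tilde u))\rangle.$$
In the third line we may replace $g(s,y,u)$ by $g(t,x,u)$. As $1_{a>c}(g(a)-g(c))$ is Lipschitz in $(a,c)$, the $g$-terms converge to the opposite quantity. Finally, $1_{a>c}r+1_{a=c}r^+$ is an upper semicontinuous majorant of $1_{a>c}r$. Fatou's lemma gives (7).

Adding the two inequalities with datum gives
$$\operatorname*{ess\,lim\,sup}_{t\to0}\int\phi\,\langle|\beta(u)-\beta(k)|\rangle(t)\le\int\phi\,|\beta_0-\beta(k)|$$
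for smooth compactly supported $\phi\ge0$, and by density for all integrable $\phi\ge0$. Approximating $\beta_0$ by simple functions shows that $\langle|\beta(u)-\beta_0|\rangle(t)\to0$ essentially in $L^1_{\rm loc}$. The same holds for $\tilde u$. Now test (7) with a cutoff $\chi(x/R)$. The flux term is $O(1/R)$, and (8) follows. ∎

We use the Young measure theorem in the following form [10]. Every sequence of measurable $u_n:\Pi\to I$ has a subsequence and a *limit process* $u$ such that $H(t,x,u_n)\overset*\rightharpoonup\langle H(t,x,u)\rangle$ for all bounded Carathéodory functions $H$.

**Lemma 5.** Let $(\beta_n,\Phi_n)$ and $(\beta,\Phi)$ be regular. Assume:

* $\beta_n\to\beta$ uniformly, and the $\Phi_n$ are uniformly bounded and uniformly Lipschitz in $u$;
* $\Phi_n(k)\to\Phi(k)$ and $g_n(k)\to g(k)$ in $L^1_{\rm loc}(\overline\Pi)$ for each $k$;
* the functions $u_n\in C([0,T];L^1_{\rm loc})$ satisfy (E$^\pm$) for $(\beta_n,\Phi_n)$;
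* $\beta_n(u_n(0))\to\beta_0$ in $L^1_{\rm loc}$, and $\sup_n\|\Phi_n(u_n)\|_{L^1(\Pi)}<\infty$.

Then the whole sequence $\beta_n(u_n)$ converges in $C([0,T];L^1_{\rm loc})$ to a function $h$. Every limit process satisfies (E$^\pm$) with datum $\beta_0$, has integrable flux, and has $\beta(u)=h$.

*Proof.* The inequalities pass to the limit at good levels, and therefore hold at all levels. Integrability of the flux follows by lower semicontinuity. Apply (8) to two limit processes, possibly two copies of the same one. It shows that $\beta(u)$ depends neither on the last variable nor on the subsequence. Hence $\beta_n(u_n)$ converges in $L^1_{\rm loc}(\overline\Pi)$.

Now let $t_n\to t_*$ along any subsequence. On $(0,T+1)$, the functions $u_n(\min(t,t_n))$ satisfy the hypotheses with fluxes $1_{t<t_n}\Phi_n$ and limit flux $1_{t<t_*}\Phi$. The convergence just proved, restricted to $t>T$, shows that $\beta_n(u_n(t_n))$ converges in $L^1_{\rm loc}$.

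Thus the set of all $\beta_n(u_n(t))$ is relatively compact in $L^1_{\rm loc}$. The equations give equicontinuity in time with values in distributions, and hence, by this compactness, in $L^1_{\rm loc}$. The Arzelà–Ascoli theorem finishes the proof. ∎

### The regularized problem

The flux $f=V(o-q)F$ satisfies (H2), and vanishes at $q=0$ and $q=o$. For smooth coefficients and compactly supported data, Kruzhkov's existence, comparison and finite propagation theorems [8] give an integrable entropy solution with $0\le q_V\le o$. (Cut off $f$ for large $|q|$.)

In general, mollify $o,V,\partial_qF,q_0$, keeping $V(0)=0$ and $F(t,x,0)=0$, and truncate the support of the datum. Lemma 5 with $\beta=\mathrm{id}$ gives existence. Inequality (8) gives uniqueness and $L^1$ contraction.

Since $|f|\le Cq_V$, testing with cutoffs gives conservation of mass and
$$\int_{|x|>2R}q_V(t)\le\int_{|x|>R}q_0+CTM/R, \tag{9}$$
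uniformly in $V$. In particular, $q_V\in C([0,T];L^1)$.

By the chain rule, a bounded Lipschitz function $k(t,x)$ satisfies (E$^\pm$) for $(\mathrm{id},f)$ with $S=k_t+\operatorname{div}f[k]$. Apply (7) to $q_V$ and $k\pm c$, and let $c\downarrow0$ through values for which the coincidence set is null. This gives
$$\begin{aligned}&\partial_t(q_V-k)^\pm+\operatorname{div}\big(\operatorname{sgn}^\pm(q_V-k)(f[q_V]-f[k])\big)\\&\qquad\le-\operatorname{sgn}^\pm(q_V-k)\,(k_t+\operatorname{div}f[k]).\end{aligned}\tag{10}$$

## 3. Proof of Theorem 1

**Step 1: convergence and existence.** Let $\beta_n$ be the inverse of the increasing bijection $h\mapsto h+V_n(h)-1$ from $[0,\infty)$ to $[-1,\infty)$. Put $a_n=V_n\circ\beta_n$. Both functions are nondecreasing and $\beta_n(\zeta)+a_n(\zeta)=1+\zeta$, so both are 1-Lipschitz. With $h=\beta_n(\zeta)$,
$$\beta_n(\zeta)-\zeta^+=\min\{h,1-V_n(h)\}\to0\quad\text{uniformly}.$$
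On $I=[-1,o^*]$ define $\beta(\zeta)=\zeta^+$ and
$$\Phi_n(\zeta)=-a_n(\zeta)F[o-\beta_n(\zeta)],\qquad\Phi(\zeta)=-(1-\zeta^-)F[o-\zeta^+].$$
By (H1) and (H2), these pairs are regular and satisfy the first two hypotheses of Lemma 5.

Set $v_n=V_n(o-q_n)$ and $\zeta_n=o-q_n+v_n-1$. Then $\beta_n(\zeta_n)=o-q_n$ and $|\Phi_n(\zeta_n)|\le Cq_n$. Inequalities (10) with comparison function $o-\beta_n(k)$ are exactly (E$^\mp$) for $\zeta_n$. Lemma 5 and (9) show that $q_n$ converges in $C([0,T];L^1)$ to some $q$.

Let $\zeta$ be a limit process, so that $\zeta^+=o-q$, and put $v=\langle1-\zeta^-\rangle$. Then $v=1$ on $\{q<o\}$, equation (2) holds, and (E$^+$) for $k\ge0$ is (3). So $(q,v)$ is an entropy solution of mass $M$.

**Step 2: uniqueness.** Let $(q,v)$ be any entropy solution. We show that $\zeta=o-q+v-1$ satisfies all of (E$^\pm$). By (2), it suffices to have one of the two inequalities at each good level. For $k\ge0$, this is (3).

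For negative levels, add (2) to (3) with $k=0$. Since $vF[q]=F[q]-(1-v)B$, we obtain
$$\operatorname{div}(vB)\le1_{q<o}\operatorname{div}B. \tag{11}$$
Mollify in $x$. The commutator lemma [12, Lemma II.1] states that, for bounded $v$ and $B$ Lipschitz in $x$,
$$r_\sigma:=\operatorname{div}(v_\sigma B)-(\operatorname{div}(vB))_\sigma\to0\quad\text{in }L^1_{\rm loc}.$$
Multiplying the mollified inequality by $1_{v_\sigma<\kappa}$, where $0<\kappa<1$, gives
$$-\operatorname{div}((\kappa-v_\sigma)^+B)+\kappa1_{v_\sigma<\kappa}\operatorname{div}B\le1_{v_\sigma<\kappa}\big((1_{q<o}\operatorname{div}B)_\sigma+r_\sigma\big).$$
If $\{v=\kappa\}$ is null, we can pass to the limit. The right side tends to zero because $v=1$ on $\{q<o\}$. The result is (E$^-$) at $k=\kappa-1$.

Continuity of $q$ in time supplies the datum $o-q_0$, and $|\Phi(\zeta)|\le Cq$. Now (8) proves (a), and Step 1 proves (b).

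**Step 3: the velocity.** Let $\zeta,\tilde\zeta$ each be a limit process or come from an entropy solution, with the same $q_0$. They agree on $\{q<o\}$. On $\{q=o\}$ we have $\Phi(\zeta)=-(1+\zeta)B$. With $m=\langle(\zeta-\tilde\zeta)^+\rangle$, inequality (7) therefore says that $\operatorname{div}_x(mB)\ge0$ for a.e. $t$.

Also $|mB|\le Cq$. Test with $\chi(x/R)(2+\arctan\psi)$ and let $R\to\infty$ to get
$$\int\frac{m\,B\cdot\nabla\psi}{1+\psi^2}\,dx\le0.$$
Hence $mB=0$, and by symmetry $\zeta=\tilde\zeta$ on $G$. So $v$ is unique on $G$, and every limit process equals the function $o-q+v-1$ there. This gives strong convergence of $\zeta_n$, and hence of $v_n$, proving (c).

**Step 4: the formula for $v$.** Put $j=vF[q]$. For a.e. pair $a<b$, the Lipschitz function $t\mapsto\int_a^b(o-q(t))$ has derivative $j(t,b)-j(t,a)$. This derivative vanishes a.e. on the zero set of the function. By Fubini's theorem, for a.e. $t$ the flux $j(t,\cdot)$ is a.e. constant on every saturated interval. There $j=vB\le B$, so
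$$vB(t,x)\le B(t,r(t,x))$$
for a.e. $x$ with $r(t,x)>x$. The inequality is trivial if $r(t,x)=x$. Note that $r$ is finite, since $q(t)\in L^1$ and $o_*>0$.

Conversely, (11) shows that for a.e. $t$ the function $vB-\int_0^x1_{q<o}\partial_xB$ is nonincreasing outside a null set. Every right neighbourhood of $r(t,x)$ contains a set of positive measure on which $q<o$, and so $v=1$. Approaching $r(t,x)$ through such points gives the reverse inequality. ∎

## 4. The formula: proof of Theorem 2(a) and (c)

The following link between entropy and viscosity solutions is classical; see, for example, [13]. We include a proof under our hypotheses.

**Lemma 6.** Let $d=1$ and let $f=V(o-q)F$ be continuous. Then $Q_V$ is a viscosity solution of $Q_t+f(t,x,Q_x)=0$.

*Proof.* The function $Q_V$ is Lipschitz and solves the equation a.e. Suppose $\Psi$ is smooth, $Q_V-\Psi$ has a strict local maximum with value $0$, and $r:=\Psi_t+f[\Psi_x]\ge\kappa>0$ nearby.

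For small $\theta>0$, let $\varphi=(Q_V-\Psi+\theta)^+$ near this point, extended by zero. Its support has diameter $\ell_\theta\to0$. Test the minus case of (10), with $k=\Psi_x$, against $\varphi$. On $\{\varphi>0\}$ the entropy is $(\varphi_x)^-$ and its flux is $1_{\varphi_x<0}(r+\varphi_t)$. The right side of (10) is bounded. Hence
$$\kappa\int\max_x\varphi\,dt\le\iint r\,(\varphi_x)^-\le C\iint\varphi\le C\ell_\theta\int\max_x\varphi\,dt,$$
a contradiction. The supersolution property follows by replacing $q_V$ with $-q_V$ and $f(q)$ with $-f(-q)$. ∎

For the rest of this section and the next, $F=q$. Let $\omega,p_0$ satisfy (H1) and (H3) in place of $o,q_0$, and let $P_0$ be the primitive of $p_0$. Define
$$J(y,z,b)=P_0(y)-\int_x^b\omega-\tau\,\omega(z),\qquad\tau=t+y-b.$$
Let $P=\mathcal Q[\omega,p_0]$ be the maximum of $J$ over the triples in (5).

We have $P_0(x-t)\le P(t,x)\le\|p_0\|_1$, and only $b-x\le\|p_0\|_1/\inf\omega$ matters. Write $y=b-\theta_1t$ and $z=b-\theta_1\theta_2t$ with $\theta_i\in[0,1]$. The maximum is then over a fixed compact set of parameters, so it is attained and $P$ is continuous. Also $P(0,\cdot)=P_0$, because $p_0\le\omega$.

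There is always a *reduced* maximizer, meaning one with
$$b=\max(x,z),\qquad\omega(z)=\min_{[\min(x,y),\,b]}\omega. \tag{12}$$
Indeed, take any maximizer and let $z'$ minimize $\omega$ on $[\min(x,y),b]$. If $z'\ge y$, the triple $(y,z',\max(x,z'))$ is at least as good. If $z'<y$, then $(z',z',z')$ is at least as good, because $P_0(y)\le P_0(z')+\int_{z'}^y\omega$.

Next, in distributions,
$$P_x\le\omega,\qquad P_t+P_x\ge0. \tag{13}$$
The first inequality holds because the admissible set shrinks as $x$ increases. For the second, take a reduced maximizer at $(t,x)$ and move to $(t+s,x+s)$. If $b=x$, the triple $(y,z,x+s)$ has the same value. If $b>x$ and $s\le b-x$, keep the triple; its value increases by $\int_x^{x+s}(\omega-\omega(z))\ge0$. For larger $s$, combine the two moves.

**Lemma 7.** For every brake, $Q_V\ge\mathcal Q[o,q_0]$. If $\delta>0$ and $\omega\le o-\delta$, then
$$Q_V\le\mathcal Q[\omega,p_0]+\sup(Q_0-P_0)+o^*t\,(1-V(\delta)). \tag{14}$$

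*Proof.* The Lipschitz function $Q_V$ satisfies
$$\partial_xQ_V\le o,\qquad\partial_tQ_V\ge-o,\qquad(\partial_t+\partial_x)Q_V\ge0. \tag{15}$$
By continuity, these can be integrated along every segment in the corresponding directions. The path
$$(0,y)\to(z-y,z)\to(t-b+z,z)\to(t,b)\to(t,x)$$
gives the lower bound.

For (14), fix $L>o^*(1-V(\delta))$. Let $P_\sigma$ be a mollification of $P$ that uses only later times, and put
$$\Psi=P_\sigma+Lt+\theta\sqrt{1+x^2}+\frac\theta{T-t}.$$
By (13), $\Psi_x\le o-\delta+C\sigma+\theta$ and $\Psi_t+\Psi_x\ge L-\theta$. For small $\sigma,\theta>0$ it follows that
$$\Psi_t+\Psi_xV(o-\Psi_x)>0.$$
By Lemma 6, the maximum of $Q_V-\Psi$ on $[0,T)\times\mathbb R$ is attained at $t=0$. Let $\sigma\to0$, then $\theta\to0$, and then $L\downarrow o^*(1-V(\delta))$. ∎

**Proof of (a).** Take $\omega=\mu o$ and $p_0=\mu q_0$, with $\mu=1-\delta/o_*$. Then
$$\mathcal Q[\omega,p_0]=\mu\mathcal Q[o,q_0]\le\mathcal Q[o,q_0].$$
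Lemma 7 gives (6) with $\mathcal Q[o,q_0]$ in place of $Q$. Passing to a stiff limit and then letting $\delta\to0$ proves (5). The choice $\delta=\lambda_\varepsilon/\kappa_2$ gives the last assertion. ∎

**Proof of (c).** The function $Q_0(y)-o_*y$ is not nonincreasing on $(z-T,z)$. So for some $t<T$, its maximum over $[z-t,z]$ is attained at a point $y$ with $\tau=t+y-z>0$.

At $(t,z)$, any triple $(y',z',b')$ in (5) has value at most $Q_0(y'')-(t+y''-z)o_*$, where $y''=\min(y',z)$. Hence $Q(t,z)\le Q_0(y)-\tau o_*$.

Integration along $(0,y)\to(z-y,z)\to(t,z)$ gives $Q_\varepsilon(t,z)\ge Q_0(y)-\tau j_\varepsilon$, where $j_\varepsilon=\max_{0\le r\le o_*}rV_\varepsilon(o_*-r)$. Finally,
$$o_*-j_\varepsilon=\min_{0\le h\le o_*}\big\{h+(o_*-h)(1-V_\varepsilon(h))\big\}\ge\frac{\lambda_\varepsilon}{2\kappa_1}.$$
Indeed, if $h\le\lambda_\varepsilon/(2\kappa_1)$, then (4) bounds the second term below by $c\sqrt\varepsilon$. ∎

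## 5. The $L^1$ rate: proof of Theorem 2(b)

Since $q_0\in L^1\cap BV$, there is $R$ such that $q_0\le o_*/4$ outside $[-R,R]$. Put $R'=R+T+2M/o_*$ and $\Lambda=[-R',R']$. In the next proposition, constants depend only on $o,q_0,T$.

**Proposition 8.** Let $0<\delta\le\min(1,o_*/6)$, and let $\omega$ be Lipschitz with $o-3\delta\le\omega\le o-\delta$. Suppose $Z\subset\Lambda$ consists of $N$ points, including the endpoints of $\Lambda$, and $\omega$ is strictly monotone between consecutive points of $Z$. Then there is a function $p$ such that
$$\sup_{t\le T}\|q_V(t)-p(t)\|_1\le CN\delta$$
for every brake satisfying
$$1-V\le\delta^2\quad\text{and}\quad V'\le\delta^2\qquad\text{on }[\delta,\infty). \tag{16}$$

*Proof.* **Step 1: reduction.** On the cell $(j\delta,(j+1)\delta)$, let $p_0$ equal $c_j$, defined as $1-3\delta/o_*$ times the essential infimum of $q_0$ on that cell. Then
$$p_0\le\min(q_0,\omega),\qquad\|q_0-p_0\|_1\le C\delta,\qquad\sum_jc_j\le M/\delta.$$
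Let $p$ solve the obstacle problem with obstacle $\omega$ and datum $p_0$. Its primitive is $P=\mathcal Q[\omega,p_0]$. Let $u$ solve (1) with obstacle $o$, brake $V$ and datum $p_0$, and let $U$ be its primitive. Lemma 7 gives
$$\mathcal Q[o,p_0]\le U\le P+C\delta^2. \tag{17}$$
By contraction, $\|q_V(t)-u(t)\|_1\le C\delta$. As $u$ and $p$ have equal mass, it suffices to prove, for fixed $t\in(0,T]$,
$$\int(p-u)^+(t,x)\,dx\le CN\delta. \tag{18}$$

**Step 2: lower bounds travel with speed one.** Apply (10) with a constant $c\ge0$. Where $\omega\ge c$, condition (16) turns it into
$$\partial_t(c-u)^++\partial_x\big((c-u)^++e_1\big)\le e_2,\qquad|e_1|+|e_2|\le Cc\delta^2.$$
We need two consequences. First, if $K$ is an interval of length at most $1$ and $\omega\ge c$ on $K+[0,t]$, then
$$\int_{K+t}(c-u(t))^+\le\int_K(c-p_0)^++Cc\delta^2. \tag{19}$$
To see this, test in the variables $(s,\xi)$ with $\chi(\xi-s)$, where $\chi$ increases to the indicator of the interior of $K$ and has total variation $2$.

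Second, let $z\le x_1\le x_2\le z+t$, with $\omega\ge c$ on $[z,x_2]$. Put $\Gamma(s)=s\,o(z)+U(s,z)$, which is nondecreasing by (15). Then
$$\int_{x_1}^{x_2}(c-u(t))^+\le\Gamma(t+z-x_1)-\Gamma(t+z-x_2)+C\delta^2. \tag{20}$$
Here we test with $\chi(\xi-s+t)\min\{1,(\xi-z)^+/\sigma\}$, where $\chi\uparrow1_{(x_1,x_2)}$. This test function vanishes at $s=0$. In the strip $z<\xi<z+\sigma$, use $(c-u)^+\le o-u\le o+U_t$, and let $\sigma\to0$.

**Step 3: location of maximizers.** For each $x$ choose a reduced maximizer $(y,z,b)$ for $P(t,x)$. Put $\ell=y-x+t=b-x+\tau$. Since $\omega\ge o_*/2$,
$$P_0(x-t)\le J\le P_0(y)-o_*\ell/2.$$
If $\ell>0$, it follows that $\ell\le2M/o_*$ and that $[x-t,y]$ meets $[-R,R]$. Thus $x,y,z,b\in[x-t,y+t]\subset\Lambda$.

If $\tau>0$, then $z\in Z$. Otherwise $\omega$ is strictly monotone near $z$. If it is decreasing, (12) forces $z=b$, and $(y,z+s,z+s)$ is strictly better for small $s>0$. If it is increasing, then $z=y$, and $(z-s,z-s,b)$ is strictly better because $p_0\le\omega$.

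We now prove (18) separately on three types of points.

**Type A: $b=x$ and $\tau=0$.** Here $P(t,x)=P_0(x-t)$. Since $P(t,\cdot)\ge P_0(\cdot-t)$, for a.e. such $x$ we have $p(t,x)=c_j$, where $x-t$ lies in cell $j$. Comparing with the triples $(x-t+s,z',x)$ and letting $s\downarrow0$ shows that $\omega\ge c_j$ on $[x-t,x]$.

The set of $\xi$ in cell $j$ such that $\omega\ge c_j$ on $[\xi,\xi+t]$ is a union of at most $N$ intervals. Indeed, it is the whole cell if $c_j\le o_*/2$. Otherwise the cell lies in $[-R,R]$, and $\{\omega\ge c_j\}\cap\Lambda$ has at most $N$ components.

Apply (19) to these intervals. The initial terms vanish, so Type A contributes at most $CN\delta^2\sum_jc_j\le CN\delta$.

**Type B: $b>x$.** We use $(p-u)^+\le o-u$. By (17),
$$U(t,b)\ge P_0(y)-\tau o(z),\qquad U(t,x)\le J+C\delta^2.$$
Therefore
$$\int_x^b(o-u(t))\le3\delta(b-x+\tau)+C\delta^2. \tag{21}$$

If $\tau>0$, then $b=z\in Z$. The intervals $[x,b]$ with a given right endpoint are nested, and (21) bounds the integral over their union by $C\delta$. These points contribute at most $CN\delta$.

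If $\tau=0$, then $b$ is a local maximum point of $b'\mapsto P_0(b'-t)-\int_0^{b'}\omega$. The derivative of this function is strictly monotone on each interval into which $Z\cup(t+\delta\mathbb Z)$ cuts $\Lambda$. So there are at most $C(N+1/\delta)$ possible values of $b$.

For each such $b$, the union of the corresponding intervals $[x,b]$ is an interval $K_b\subset\Lambda$ with
$$\int_{K_b}(o-u(t))\le3\delta|K_b|+C\delta^2.$$
A finite family of intervals has a subfamily with the same union that covers no point more than twice. These points therefore contribute at most $6\delta|\Lambda|+C\delta^2(N+1/\delta)\le CN\delta$.

**Type C: $b=x$ and $\tau>0$.** Fix $z\in Z$ and put $c=\omega(z)$. Apart from $x=z$, the corresponding points lie in $(z,z+t)$. By (12), they satisfy $\omega\ge c$ on $[z,x]$.

The point $y>x-t$ maximizes $P_0(y')-cy'$ on $[x-t,z]$. Replace it by the largest maximizer. Since $P_0$ is piecewise affine, $y\in\delta\mathbb Z\cup\{z\}$, so at most $C/\delta$ values of $y$ occur. The triples $(y,z,x')$ show that $P(t,x')\ge P(t,x)+c(x'-x)$ for $x'$ near $x$. Hence $p(t,x)=c$ at a.e. such point.

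For a given $y$, let $x_1$ and $x_2$ be the infimum and supremum of the corresponding points $x$. Then $x_2\le y+t$, and by continuity
$$P(t,x_1)=P_0(y)-(t+y-x_1)c.$$
By (15), $U(t+z-x_1,z)\le U(t,x_1)$ and $U(z-y,z)\ge P_0(y)$. Using (20), the monotonicity of $\Gamma$, and (17), we obtain
$$\begin{aligned}\int_{x_1}^{x_2}(c-u(t))^+&\le\Gamma(t+z-x_1)-\Gamma(z-y)+C\delta^2\\&\le(t+y-x_1)\,o(z)+P(t,x_1)-P_0(y)+C\delta^2\\&\le3\delta\,(t+y-x_1)+C\delta^2.\end{aligned}$$
For $x'\in(x_1,y+t)$, the largest maximizer on $[x'-t,z]$ is still $y$. These intervals are therefore disjoint for different $y$, and they lie in $(z,z+t)$. Summing over $y$ gives at most $3\delta T+C\delta$. Summing over $z\in Z$ completes the proof of (18). ∎

**Proof of Theorem 2(b).** Take $\delta=3\lambda_\varepsilon/\kappa_2$. By (4), the brake $V_\varepsilon$ satisfies (16) for small $\varepsilon$. With this $\delta$ fixed, so does $V_{\varepsilon'}$ for all sufficiently small $\varepsilon'$. Apply Proposition 8 to both brakes and let $\varepsilon'\to0$. Theorem 1 gives
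$$\sup_{t\le T}\|q_\varepsilon(t)-q(t)\|_1\le CN\delta.$$

It remains to choose $\omega$ on $\Lambda$. Outside $\Lambda$, we extend $\omega-o$ by constants.

If $o$ is piecewise monotone, add to $o-2\delta$ a small piecewise linear function that makes each piece strictly monotone. Then $N$ is independent of $\delta$.

If $o\in W^{k,\infty}(\Lambda)$, Jackson's theorem gives polynomials of degree at most $m$ with uniform error at most $Cm^{-k}$. So we can take for $\omega$ a nonconstant polynomial within $\delta$ of $o-2\delta$, of degree at most $C\delta^{-1/k}$. Then $N\le C\delta^{-1/k}$. ∎

## 6. The nonlocal problem: proof of Theorem 3

For any solution, $A_q$ is bounded, uniformly continuous, and Lipschitz in $x$. Since $\gamma*q=\gamma'*Q$ and $\gamma'$ is a finite measure,
$$\|A_q(t)-A_{\tilde q}(t)\|_\infty\le C\|Q(t)-\tilde Q(t)\|_\infty. \tag{22}$$

**Uniqueness.** Let $q,\tilde q$ be two nonlocal entropy solutions with datum $q_0$. Freeze $A=A_q$ and $\tilde A=A_{\tilde q}$, and solve (1) with the fluxes $rA$ and $r\tilde A$ and the same brake.

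By Lemma 6, the primitives are viscosity solutions. Truncating the gradient argument to $[0,o(x)]$ does not affect this. It makes the Hamiltonians bounded, uniformly continuous, and Lipschitz in the space and gradient variables. For such Hamiltonians, a bounded Lipschitz subsolution that starts below a bounded Lipschitz supersolution stays below it [14].

The two Hamiltonians differ by at most $o^*\|A(t)-\tilde A(t)\|_\infty$. Applying comparison and then Theorem 1(b), we get
$$\|Q(t)-\tilde Q(t)\|_\infty\le o^*\int_0^t\|A(s)-\tilde A(s)\|_\infty\,ds.$$
By (22) and Gronwall's lemma, $q=\tilde q$.

**Convergence.** The primitives $Q_n$ are bounded and uniformly Lipschitz. Given any subsequence, extract a further one such that $Q_n\to Q$ locally uniformly and $\zeta_n$, defined as in Section 3, has a limit process $\zeta$. Put $q=Q_x=o-\langle\zeta^+\rangle$. Then $A_{q_n}\to A_q$ locally uniformly, and
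$$|\partial_xA_{q_n}-\partial_xA_q|\le C|\gamma'|*|q_n-q|+r_n,$$
where $r_n\to0$ in $L^1_{\rm loc}$. Moreover,
$$|q_n-q|\overset*\rightharpoonup m:=\big\langle|\zeta^+-\langle\zeta^+\rangle|\big\rangle\le2q.$$
Passing to the limit, $\zeta$ satisfies (E$^\pm$) for the pair $(\beta,\Phi)$ built from $F(t,x,r)=rA_q(t,x)$, with datum $o-q_0$ and error $e=C|\gamma'|*m$. Apply (8) to $\zeta$ and an independent copy $\tilde\zeta$. Since $m\le2\langle(\zeta^+-\tilde\zeta^+)^+\rangle$,
$$\int m(t)\le C\int_0^t\!\!\int m.$$
Thus $m=0$, and consequently $\partial_xA_{q_n}\to\partial_xA_q$ in $L^1_{\rm loc}$.

Lemma 5 now applies with $\Phi_n$ built from $rA_{q_n}$, and the arguments of Section 3 carry over unchanged. They show that the subsequence converges in $C([0,T];L^1)$ to a nonlocal entropy solution, and they give the statements about $v$. By uniqueness, the whole sequence converges. ∎
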